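\documentclass[letterpaper,10pt]{report}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\title{Powerful types without the strict order property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{thm*}{Theorem}

\newcommand{\bTT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\chapter*{Introduction}

In Ehrenfeucht's theory with three countable models, realizing one type forces a model to realize all the others. The mechanism behind this, in that example and in its familiar descendants, is a definable partial order. The aim of this paper is to produce the same effect in a theory where no such order exists.
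\vspace{.25cm}

Recall that a complete theory in a countable language is \emph{small} if it has only countably many types over $\emptyset$. It has the \emph{strict order property} if, in some model, a formula defines a partial order on tuples which has an infinite chain; otherwise it is \emph{NSOP}. A non-isolated type over $\emptyset$ is \emph{powerful} if every model which realizes it realizes all types over $\emptyset$.

Benda \cite{benda} showed that powerful types exist in every \emph{Ehrenfeucht theory}, that is, every theory with finitely many countable models but more than one. It has been conjectured since the 1970s that all Ehrenfeucht theories have the strict order property. Special cases were proved by Pillay \cite{pillay}, Tsuboi \cite{tsuboi} and Tanovi\'c \cite{tanovic}, while Lachlan \cite{lachlan} and Kim \cite{kim} ruled out superstable and supersimple examples. The natural line of attack is to extract an order from a powerful type (see Sudoplatov \& Tanovi\'c \cite{ST}). In their survey, Pillay \& Tanovi\'c report that all known powerful types come with the strict order property, and they ask whether a small NSOP theory, or even a small stable theory, can have one \cite[Problem 5]{PT}.\footnote{Sudoplatov \cite{sudoplatov} has announced constructions of stable Ehrenfeucht theories. The survey \cite{PT} nevertheless lists both the conjecture and this problem as open. Our proofs do not use those constructions.}

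We answer the NSOP question, in a stronger form.

\begin{thm*}
There is a complete, decidable first-order theory $\bTT$ such that
\begin{enumerate}
\item[(i)] $\bTT$ is small and not $\aleph_0$-categorical;
\item[(ii)] $\bTT$ does not have the strict order property;
\item[(iii)] every non-isolated type of $\bTT$ is powerful;
\item[(iv)] every countable model of $\bTT$ is either prime or universal, so that $\bTT$ has exactly two countable models up to elementary bi-embeddability.
\end{enumerate}
\end{thm*}

The conjecture therefore cannot be deduced from the existence of a powerful type, and it becomes false if models are counted up to elementary bi-embeddability. We do not settle the conjecture itself, or the stable version of the question: $\bTT$ is unstable and has infinitely many countable models up to isomorphism.

The method bears a resemblance to Breiner's logical schemes \cite{breiner}. There a theory is spread out as a sheaf of theories, a model is studied through the stalk at its point, and the essential property of the stalks is that they are local. Here we use families of theories to \emph{build} a first-order theory. A model of $\bTT$ will be a family of approximate propositional theories indexed by $\NN$. Any one first-order formula sees only finitely many of these, but the model as a whole is controlled by the stalk at infinity. Powerful types appear when this stalk is local.

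\subsection*{Implicational logic: local theories}

The first chapter concerns the fragment of intuitionistic propositional logic generated by $\top$, $\wedge$ and $\to$. It has three properties which we need together. There are only finitely many inequivalent formulas in a finite set of variables, which will give smallness. It has interpolation, which will give amalgamation. Finally, every theory has a conservative extension which is local, in the sense that a single unprovable variable follows from every unprovable formula.

\subsection*{Theories with costs: the generic normed set}

In the second chapter we define $\bTT$. The elements of a model are propositional variables, and each formula $t$ in these variables has a cost $\nm{t}\in\NN\cup\{\infty\}$. Costs add when hypotheses are combined. The theory $\bTT$ describes the generic structure of this kind. Additive path lengths are familiar from the integer Urysohn space \cite{CW} and from Sudoplatov's generic digraphs \cite{sudoplatov}; here paths are replaced by deductions.

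\subsection*{The stalk at infinity}

The third chapter contains the main argument. The formulas of finite cost form a propositional theory, the stalk. We characterize the isolated types of $\bTT$ in terms of stalks and show that a countable model is determined by the Lindenbaum algebra of its stalk. We then use local theories to show that one element of infinite cost makes a model universal.

\subsection*{Applications}

In the last chapter we draw the conclusions.
\begin{itemize}
\item \textbf{The strict order property.} A cheap deduction cannot travel around a long cycle. It follows that any formula with an infinite chain also has a cycle, so $\bTT$ is NSOP.
\item \textbf{Powerful types.} We assemble the proof of the theorem.
\item \textbf{Counting models.} We show that $\bTT$ is not an Ehrenfeucht theory and identify the invariant responsible.
\end{itemize}

\clearpage
\noindent{\LARGE\textbf{A Note on Terminology}}
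\vspace{.3cm}

Two logics are in play. Latin letters $s,t,u,\ldots$ denote propositional formulas and Greek letters denote first-order formulas. From now on a propositional theory is called a \emph{filter}, and the words ``theory'' and ``model'' are first-order unless we speak of a Kripke model. For standard model theory see Hodges \cite{hodges}. The two sides will correspond as follows.
\vspace{.3cm}

\noindent\begin{tabular}{|c|c|}
\hline
\textbf{Propositional notion} & \textbf{First-order notion}\\\hline
Variable & Element of a model of $\bTT$\\
Bound $\nm{t}\leq k$ on a cost & Atomic formula\\
Finite normed set & Complete type over $\emptyset$\\\hline
Essential extension & Isolated type over parameters\\
Stalk which is local at $c$ & Type isolated over $c$\\
Lindenbaum algebra of the stalk & Isomorphism type of a countable model\\\hline
\end{tabular}

\chapter{Implicational logic}

In this chapter we collect the propositional facts which will be needed. We recall finiteness and interpolation for the implicational fragment, and then show how to embed an arbitrary filter in a local one.

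\section{Finiteness and interpolation}

Given a set $X$, consider the formulas built from the variables $x\in X$ using $\top$, $\wedge$ and $\to$. Neither $\bot$ nor $\vee$ is allowed. Let $F(X)$ denote the set of these formulas modulo intuitionistic equivalence, ordered by $s\leq t$ when $s\vdash t$. Thus
$$s\wedge t\leq u\iff s\leq (t\to u).$$
When $A\subseteq X$ we regard $F(A)$ as a subset of $F(X)$. Note that $F(\emptyset)=\{\top\}$ and $F(\{x\})=\{x,\top\}$. We write $s\leftrightarrow t$ for $(s\to t)\wedge(t\to s)$.

\begin{thm}[Diego \cite{diego}, McKay \cite{mckay}]\label{diego}
If $X$ is finite then $F(X)$ is finite.
\end{thm}

Since intuitionistic propositional logic is decidable, $F(X)$ can be computed by closing $X\cup\{\top\}$ under the connectives until nothing new appears.

\begin{lemma}[Interpolation, cf. Renardel de Lavalette \cite{renardel}]\label{interp}
If $s\in F(X)$, $t\in F(Y)$ and $s\leq t$, then $s\leq r\leq t$ for some $r\in F(X\cap Y)$.
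\end{lemma}
\begin{proof}
This is Maehara's argument. We show by induction on a cut-free derivation of $\Gamma_1,\Gamma_2\vdash t$ that there is a formula $r$ of our fragment, whose variables occur both in $\Gamma_1$ and in $\Gamma_2\cup\{t\}$, with $\Gamma_1\vdash r$ and $r,\Gamma_2\vdash t$.

For an axiom take $r=t$ if $t\in\Gamma_1$, and $r=\top$ otherwise. For the left $\wedge$-rule keep the interpolant of the premise. Do the same for the right $\to$-rule, placing the new hypothesis in $\Gamma_2$. For the right $\wedge$-rule, and for the left $\to$-rule with principal formula in $\Gamma_2$, take the conjunction of the two interpolants.

Finally, suppose that the principal formula $u\to v$ lies in $\Gamma_1$. The first premise, with the roles of $\Gamma_1$ and $\Gamma_2$ exchanged, gives $r_1$ with $\Gamma_2\vdash r_1$ and $r_1,\Gamma_1\vdash u$. The second gives $r_2$ with $\Gamma_1,v\vdash r_2$ and $r_2,\Gamma_2\vdash t$. Take $r=r_1\to r_2$.
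\end{proof}

\section{Local filters}

A \emph{filter} on $X$ is a subset $\Phi\subseteq F(X)$ which contains $\top$, is upward closed and is closed under $\wedge$. Its \emph{restriction} to $A\subseteq X$ is $\Phi|A=\Phi\cap F(A)$. The filter generated by $\Phi$ and one more formula $s$ is
$$\Phi+s=\{t\ |\ (s\to t)\in\Phi\}.$$

\begin{defn}
A filter $\Phi$ on $X$ is \emph{local at} $c\in X$ if $c\notin\Phi$ and $(s\to c)\in\Phi$ for every $s\in F(X)\setminus\Phi$.
\end{defn}

In other words, every proper extension of $\Phi$ contains $c$. This is a strong form of the disjunction property, and it resembles the locality of stalks in \cite{breiner}. The next construction is a variant of the slash of Kleene \cite{kleene} and Aczel \cite{aczel}.

\begin{prop}\label{cone}
Suppose that $c\notin Y$. To every filter $\Phi$ on $Y$ one can associate a filter $\Phi^c$ on $Y\cup\{c\}$ so that
\begin{enumerate}
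\item[(i)] $\Phi^c|Y=\Phi$;
\item[(ii)] $\Phi^c$ is local at $c$;
\item[(iii)] $\Phi^c|(A\cup\{c\})=(\Phi|A)^c$ for every $A\subseteq Y$.
\end{enumerate}
\end{prop}
\begin{proof}
For $t\in F(Y\cup\{c\})$ let $t^\circ=t[\top/c]\in F(Y)$. Form a Kripke model whose nodes are all the filters $\Psi\supseteq\Phi$ on $Y$, ordered by inclusion, together with a new root $\rho$ below them. A node $\Psi$ forces $c$ and the variables in $\Psi$. The root forces the variables in $\Phi$, but not $c$.

By induction on formulas, $\Psi\Vdash t$ just in case $t^\circ\in\Psi$; for an implication $s\to u$ one uses the node $\Psi+s^\circ$. Let $\Phi^c=\{t\ |\ \rho\Vdash t\}$, which is a filter by soundness. Membership of an implication is given by
\begin{equation}\label{slash}
(s\to t)\in\Phi^c\iff (s\to t)^\circ\in\Phi\ \textrm{ and }\ \big(s\in\Phi^c\Rightarrow t\in\Phi^c\big).
\end{equation}

We prove (i) by induction on formulas in $Y$. Only implications need comment. If $(s\to t)\in\Phi$, then the last clause of (\ref{slash}) holds by the inductive hypothesis and modus ponens. The converse is immediate.

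For (ii), we have $c\notin\Phi^c$. If $s\notin\Phi^c$ then $(s\to c)^\circ=\top$ and the last clause of (\ref{slash}) is vacuous, so $(s\to c)\in\Phi^c$.

For (iii), note that when $t$ has its variables in $A\cup\{c\}$, the recursion which decides whether $t\in\Phi^c$ consults $\Phi$ only on $F(A)$.
\end{proof}

\chapter{Normed sets}

In this chapter we define the theory $\bTT$. We begin with normed sets, which are its substructures, and prove an amalgamation lemma and an approximation lemma for them. These allow us to axiomatize the generic normed set and to eliminate quantifiers.

\section{Norms and stalks}

\begin{defn}
A \emph{norm} on a set $X$ is a function $\nm{-}:F(X)\to\NN\cup\{\infty\}$ such that
\begin{itemize}
\item $\nm{t}=0$ if and only if $t=\top$;
\item if $s\leq t$ then $\nm{t}\leq\nm{s}$;
\item $\nm{s\wedge t}\leq\nm{s}+\nm{t}$.
\end{itemize}
The \emph{stalk} of the normed set $X$ is the filter $\St(X)=\{t\ |\ \nm{t}<\infty\}$.
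\end{defn}

A subset $A\subseteq X$ inherits a norm, and $\St(A)=\St(X)|A$. We will often use the inequality
$$\nm{t}\leq\nm{s}+\nm{s\to t}.$$

If the sum in the definition were a maximum, each set $\{t\ |\ \nm{t}\leq k\}$ would be a filter. A normed set would then be a sheaf of theories over the poset $\NN$, and $\St(X)$ would be its stalk at infinity. But in that case $\nm{y\to x}\leq 1$ would define a transitive relation. The sum destroys transitivity at each finite level while leaving the stalk intact.

Norms can be given by generators. Suppose that $g_i\in F(X)$ is a family of formulas with costs $k_i\in\NN\cup\{\infty\}$, where $k_i=0$ only if $g_i=\top$. The norm \emph{generated} by this family is
$$\nm{t}=\inf\Big\{\sum_{i\in I}k_i\ \Big|\ I\textrm{ finite and }\bigwedge_{i\in I}g_i\leq t\Big\}.$$
The three conditions are immediate. When we list a normed set $B$ among the generators, we mean all formulas of $F(B)$ with their costs in $B$. Several generators from $B$ can always be replaced by their conjunction without raising the total.

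Two norms on the same set are \emph{$N$-close} if they agree on every formula to which either one assigns a cost $\leq N$.

\begin{lemma}[Adding an axiom]\label{add}
Let $D$ be a finite normed set, $s\in F(D)$ and $N\in\NN$. There is a norm on $D$ with stalk $\St(D)+s$ which is $N$-close to the given norm. It agrees with the given norm on every $A\subseteq D$ such that $(\St(D)+s)|A=\St(A)$.
\end{lemma}
\begin{proof}
By theorem \ref{diego} we may choose $K>N$ larger than every finite cost in $D$. The norm generated by $D$ together with $s$ at cost $K$ is
$$\nm{t}'=\min\big(\nm{t},\ K+\nm{s\to t}\big).$$
Finite costs are unchanged. An infinite cost becomes finite exactly when $t\in\St(D)+s$, and its new value is at least $K$.
\end{proof}

\section{Amalgamation and approximation}

\begin{lemma}[Amalgamation]\label{amalg}
Suppose that $B$ and $C$ are finite normed sets whose norms agree on $A=B\cap C$. The norm on $B\cup C$ generated by $B$ and $C$ extends both of them. Its stalk is the filter generated by $\St(B)\cup\St(C)$.
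\end{lemma}
\begin{proof}
Let $t\in F(B)$. Clearly $\nm{t}\leq\nm{t}_B$. For the converse, suppose that $s\wedge u\leq t$ with $s\in F(B)$ and $u\in F(C)$. Then $u\leq(s\to t)$, so lemma \ref{interp} gives $r\in F(A)$ with $u\leq r\leq (s\to t)$. Hence
$$\nm{t}_B\leq\nm{s}_B+\nm{r}_B=\nm{s}_B+\nm{r}_C\leq\nm{s}_B+\nm{u}_C.$$
The argument for $C$ is symmetric, and the description of the stalk follows from the definition.
\end{proof}

\begin{lemma}[Approximation]\label{approx}
Let $B$ be a finite normed set, $A\subseteq B$ and $N\in\NN$. Put $N^*=N\cdot|F(B)|$. Any norm on $A$ which is $N^*$-close to the given one extends to a norm on $B$ which is $N$-close to the given one.
\end{lemma}
\begin{proof}
Write $\nm{-}$ for the given norm and $\nm{-}'$ for the new norm on $A$. Let $\nm{-}''$ be the norm on $B$ generated by $(A,\nm{-}')$ together with the formulas $g\in F(B)$ such that $\nm{g}\leq N$, each at cost $\nm{g}$. Thus $\nm{t}''$ is the infimum of the sums
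$$\nm{r}'+\sum_{g\in\Gamma}\nm{g},\qquad r\in F(A),\quad r\wedge\bigwedge\Gamma\leq t,$$
where $\Gamma$ is a set of such formulas $g$. Note that $\sum_{g\in\Gamma}\nm{g}\leq N^*$.

Suppose that $t\in F(A)$, and take $r$ and $\Gamma$ as above. Then $\bigwedge\Gamma\leq (r\to t)$, so $\nm{r\to t}\leq\sum_{g\in\Gamma}\nm{g}\leq N^*$. By closeness $\nm{r\to t}'=\nm{r\to t}$, and therefore
$$\nm{t}'\leq\nm{r}'+\sum_{g\in\Gamma}\nm{g}.$$
This shows that $\nm{t}'\leq\nm{t}''$. The reverse inequality is clear, so $\nm{-}''$ extends $\nm{-}'$.

Now let $t\in F(B)$. If $\nm{t}\leq N$ then $t$ is a generator, so $\nm{t}''\leq\nm{t}$. If $\nm{t}''\leq N$, then in a sum attaining this value we have $\nm{r}'\leq N$, whence $\nm{r}'=\nm{r}$ and $\nm{t}\leq\nm{t}''$. Together these show that the two norms are $N$-close.
\end{proof}

\section{The theory $\bTT$}

Let $\LL$ be the language with an $n$-ary relation symbol $R_{t,k}$ for every $n\geq 1$, every $t\in F(\{v_1,\ldots,v_n\})$ and every $k\in\NN$. A normed set becomes an $\LL$-structure by setting
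$$R_{t,k}(a_1,\ldots,a_n)\iff\nm{t(a_1,\ldots,a_n)}\leq k.$$
The structures which arise in this way are axiomatized by universal sentences. These say that $R_{t,k}$ implies $R_{t,k+1}$, that the relations respect substitution of variables for variables, and that the three conditions on a norm hold on tuples of distinct elements. Embeddings are the injections which preserve costs.

Given an enumerated finite normed set $B$, let $\delta_B^N(\overline{x})$ say that the $x_i$ are distinct and that their norm is $N$-close to that of $B$. By theorem \ref{diego} this is a quantifier-free formula.

\begin{defn}
The theory $\bTT$ consists of the axioms for normed sets together with the \emph{extension axioms}
$$\forall\overline{x}\ \Big(\delta_A^{N\cdot|F(B)|}(\overline{x})\to\exists\overline{y}\ \delta_B^N(\overline{x},\overline{y})\Big),$$
one for each finite normed set $B$, each $A\subseteq B$ and each $N\in\NN$.
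\end{defn}

\begin{thm}\label{qe}
$\bTT$ is complete, decidable and small, and it eliminates quantifiers. It has a countable model $\UU$ such that, for every finite $A\subseteq\UU$, every finite normed set extending $A$ embeds in $\UU$ over $A$.
\end{thm}
\begin{proof}
By theorem \ref{diego} there are only countably many finite normed sets up to isomorphism. They are closed under substructures, and lemma \ref{amalg} gives amalgamation and joint embedding. Let $\UU$ be their Fra\"iss\'e limit. It has the stated extension property, so by lemma \ref{approx} it satisfies the extension axioms.

Now let $M$ be an $\aleph_0$-saturated model of $\bTT$, let $\overline{a}$ enumerate a finite set $A\subseteq M$, and let $B$ be a finite normed set extending $A$. The extension axioms show that each formula $\delta_B^N(\overline{a},\overline{y})$ is satisfiable in $M$. These formulas grow stronger with $N$, so by saturation they have a common solution, and $B$ embeds in $M$ over $A$.

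It follows that the finite partial isomorphisms between any two $\aleph_0$-saturated models, including the empty one, form a back-and-forth system. This gives completeness and quantifier elimination. The type of a tuple is now determined by its equalities and the norm on its entries, so $\bTT$ is small. It is decidable because it is complete and recursively axiomatized.
\end{proof}

\chapter{The stalk at infinity}

In this chapter we show that the models of $\bTT$ are governed by their stalks. We first determine which types are isolated, and deduce a representation theorem for the countable models. We then combine the description of isolated types with the local filters of chapter 1 to produce universal models.

\section{Isolated types}

\begin{defn}
Let $A\subseteq D$ be finite normed sets. We say that $D$ is \emph{essential} over $A$ if for every $s\in F(D)\setminus\St(D)$ there is some $t\in F(A)\setminus\St(A)$ with $(s\to t)\in\St(D)$.
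\end{defn}

Equivalently, the stalk of $D$ cannot be enlarged without enlarging its restriction to $A$.

\begin{prop}\label{isolated}
For finite sets $A\subseteq D\subseteq\UU$, the type $\tp(D/A)$ is isolated if and only if $D$ is essential over $A$.
\end{prop}
\begin{proof}
Suppose that $D$ is essential over $A$, and let $N$ exceed every finite cost in $D$. Let $\nm{-}'$ be a norm on $D$ which is $N$-close to the given one and equal to it on $A$. The two norms agree on $\St(D)$. If $s\notin\St(D)$, choose $t$ as in the definition. Then $\nm{t}'=\infty$, while $\nm{s\to t}'$ is finite and
$$\nm{t}'\leq\nm{s}'+\nm{s\to t}'.$$
So $\nm{s}'=\infty$, and the two norms are equal. By quantifier elimination, $\delta_D^N$ isolates $\tp(D/A)$.

Conversely, suppose that $s\notin\St(D)$ and $(\St(D)+s)|A=\St(A)$. For each $N$, lemma \ref{add} gives a different norm on $D$ which is $N$-close to the given one and equal to it on $A$. It is realized over $A$ in $\UU$. Every formula of $\tp(D/A)$ follows from some $\delta_D^N$, so no formula isolates this type.
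\end{proof}

An isolated type is realized in every model containing its parameters. Since $F(\emptyset)=\{\top\}$, we obtain the following.

\begin{cor}\label{realize}
Let $M\models\bTT$.
\begin{enumerate}
\item[(i)] If $A\subseteq M$ is finite and $D$ is essential over $A$, then $D$ embeds in $M$ over $A$.
\item[(ii)] The type of a finite set $D\subseteq M$ over $\emptyset$ is isolated if and only if every formula in $F(D)$ has finite cost.
\end{enumerate}
\end{cor}

\section{Representation of countable models}

\begin{lemma}\label{name}
Let $M\models\bTT$, $t\in F(M)$, and let $A\subseteq M$ be finite. There is an element $c\in M\setminus A$ with $\nm{c\leftrightarrow t}\leq 1$.
\end{lemma}
\begin{proof}
We may assume that $t\in F(A)$. Give $B=A\cup\{z\}$ the norm generated by $A$ together with $z\leftrightarrow t$ at cost 1. If $r,u\in F(A)$ and $r\wedge(z\leftrightarrow t)\leq u$, then substituting $t$ for $z$ shows that $r\leq u$. Hence $B$ extends $A$. Now apply the extension axiom for $A\subseteq B$ and $N=1$.
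\end{proof}

Let $H(M)$ be the \emph{Lindenbaum algebra} of the stalk: the quotient of $(F(M),\top,\wedge,\to)$ which identifies $s$ and $t$ when $(s\leftrightarrow t)\in\St(M)$. We write $[t]$ for the class of $t$.

\begin{thm}[Stalk representation]
Two countable models $M,M'$ of $\bTT$ are isomorphic if and only if $H(M)\cong H(M')$.
\end{thm}
\begin{proof}
One direction is clear. For the other, fix an isomorphism $h:H(M)\to H(M')$ and consider the finite partial isomorphisms $f:A\to M'$ with $A\subseteq M$ and $[f(a)]=h[a]$ for all $a\in A$. The empty map is one of these. By symmetry it is enough to extend such an $f$ to a given $b\in M\setminus A$.

Identify $A$ with its image. By lemma \ref{name} there is some $e\in M'\setminus A$ with $[e]=h[b]$. Since $h$ is an isomorphism, substituting $e$ for $b$ carries $\St(A\cup\{b\})$ onto $\St(A\cup\{e\})$. Amalgamate $A\cup\{b\}$ and $A\cup\{e\}$ over $A$, and add the axiom $b\leftrightarrow e$ by lemma \ref{add}. The resulting normed set $D$ has stalk
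$$\big\{t\ \big|\ t[e/b]\in\St(A\cup\{e\})\big\}.$$
Indeed, this is a filter containing the generators, and $(b\leftrightarrow e)\wedge t[e/b]\leq t$.

This stalk restricts to the given stalks, so $D$ extends both $A\cup\{b\}$ and $A\cup\{e\}$. It contains $s\to s[e/b]$ for every $s$, so $D$ is essential over $A\cup\{e\}$. By corollary \ref{realize}, $D$ embeds in $M'$ over $A\cup\{e\}$. The image of $b$ provides the required extension of $f$.
\end{proof}

\section{Universal models}

Fix a model $M\models\bTT$ and an element $c\in M$ with $\nm{c}=\infty$. We say that a finite set $A\subseteq M\setminus\{c\}$ \emph{lies under $c$} if
$$\St(A\cup\{c\})=\St(A)^c.$$
The empty set lies under $c$, since both sides are then $\{\top\}$.

\begin{lemma}\label{under}
Suppose that $A$ lies under $c$ and that $B$ is any finite normed set extending $A$. Then $B$ embeds in $M$ over $A$, with an image which lies under $c$.
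\end{lemma}
\begin{proof}
We may assume that $c\notin B$. Put $\Psi=\St(B)^c$. By parts (i) and (iii) of proposition \ref{cone},
\begin{equation}\label{restr}
\Psi|B=\St(B)\qquad\textrm{and}\qquad\Psi|(A\cup\{c\})=\St(A)^c=\St(A\cup\{c\}).
\end{equation}
Amalgamate $B$ and $A\cup\{c\}$ over $A$. By (\ref{restr}) and lemma \ref{amalg}, the stalk of the amalgam is contained in $\Psi$. The filter $\Psi$ is finite, so we may use lemma \ref{add} to add the axiom $\bigwedge\Psi$. This gives a normed set $D=B\cup\{c\}$ whose stalk is exactly $\Psi$. By (\ref{restr}) again, $D$ extends both $B$ and $A\cup\{c\}$.

Since $\Psi$ is local at $c$, the set $D$ is essential over $A\cup\{c\}$: one can always take $t=c$. By corollary \ref{realize}, it embeds in $M$ over $A\cup\{c\}$. The image of $B$ lies under $c$ because $\St(D)=\St(B)^c$.
\end{proof}

\begin{thm}\label{universal}
Suppose that $M\models\bTT$ realizes a non-isolated type over $\emptyset$. Then every countable model of $\bTT$ embeds elementarily in $M$.
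\end{thm}
\begin{proof}
By corollary \ref{realize}, some $t\in F(M)$ has infinite cost. By lemma \ref{name} there is an element $c\in M$ with $\nm{c\to t}\leq 1$, and then $\nm{c}=\infty$.

Write a given countable model as the union of a chain $\emptyset=B_0\subseteq B_1\subseteq\ldots$ of finite sets. Lemma \ref{under} gives successive embeddings $B_n\to M$, each extending the last, whose images lie under $c$. Their union is an embedding, and it is elementary by quantifier elimination.
\end{proof}

\chapter{Applications}

In this chapter we show that $\bTT$ does not have the strict order property and finish the proof of the main theorem. We close by explaining why $\bTT$ is not an Ehrenfeucht theory.

\section{The strict order property}

The next argument closes up a chain into a long cycle. The same device is used for generic metric spaces by Casanovas \& Wagner \cite{CW} and Conant \& Terry \cite{CT}.

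\begin{prop}\label{cycle}
Suppose that $(\overline{a}_i)_{i<\omega}$ is an indiscernible sequence of finite tuples in a model of $\bTT$ and that $\varphi(\overline{a}_0,\overline{a}_1)$ holds, where $\varphi$ has no parameters. Then for some $m\geq 3$ there are tuples $(\overline{b}_i)_{i\in\ZZ/m}$ in $\UU$ such that $\varphi(\overline{b}_i,\overline{b}_{i+1})$ holds for every $i\in\ZZ/m$.
\end{prop}
\begin{proof}
We may assume that $\varphi$ is quantifier-free. Choose $N$ so that $\varphi$ only involves symbols $R_{t,k}$ with $k\leq N$, and let $m=N+3$.

By indiscernibility, an element which occurs in two of the tuples occurs in the same positions in all of them. Let $C$ be the set of these elements. The remaining entries of the various tuples form pairwise disjoint sets. Take disjoint copies $A_i$ of one of these sets, for $i\in\ZZ/m$, and let $\overline{b}_i$ be the corresponding enumeration of $C\cup A_i$. Give
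$$B_i=C\cup A_i\cup A_{i+1}$$
the norm $\nm{-}_i$ for which $(\overline{b}_i,\overline{b}_{i+1})$ is a copy of $(\overline{a}_0,\overline{a}_1)$. Since $\tp(\overline{a}_0)=\tp(\overline{a}_1)$, the norms of $B_{i-1}$ and $B_i$ agree on $C\cup A_i$.

Let $\nm{-}$ be the norm on $E=\bigcup_i B_i$ generated by all of the $B_i$. We claim that on each $B_i$ it is $N$-close to $\nm{-}_i$. By symmetry take $i=0$, and let $t\in F(B_0)$. Certainly $\nm{t}\leq\nm{t}_0$, so it is enough to prove the reverse inequality when $\nm{t}\leq N$. In that case there are $s_i\in F(B_i)$ with
$$\bigwedge_i s_i\leq t\qquad\textrm{and}\qquad\sum_i\nm{s_i}_i\leq\nm{t}\leq N.$$
At most $N$ of the $s_i$ differ from $\top$, so $s_j=\top$ for some $j\neq 0$.

The remaining sets $B_{j+1},B_{j+2},\ldots,B_{j-1}$ form a path. Each $B_i$ after the first meets the union of its predecessors exactly in $C\cup A_i$. Repeated use of lemma \ref{amalg} therefore gives a norm $\nm{-}'$ on $E$ which extends $\nm{-}_i$ for all $i\neq j$. Hence
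$$\nm{t}_0=\nm{t}'\leq\sum_{i\neq j}\nm{s_i}'=\sum_{i\neq j}\nm{s_i}_i\leq\nm{t}.$$
This proves the claim. It follows that $\varphi(\overline{b}_i,\overline{b}_{i+1})$ holds in $E$ for every $i$, and $E$ embeds in $\UU$.
\end{proof}

\begin{cor}\label{nsop}
$\bTT$ does not have the strict order property.
\end{cor}
\begin{proof}
Suppose that $\psi(\overline{x},\overline{y},\overline{d})$ defines a strict partial order with an infinite chain. Let $\varphi(\overline{x}\,\overline{z},\overline{y}\,\overline{z}')$ say that $\overline{z}=\overline{z}'$, that $\psi(-,-,\overline{z})$ is a strict partial order, and that $\psi(\overline{x},\overline{y},\overline{z})$ holds. This is a strict partial order without parameters, and it has an infinite chain. By Ramsey's theorem and compactness it has an increasing indiscernible sequence. Proposition \ref{cycle} now gives a cycle, which is impossible.
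\end{proof}

The lengths of these cycles cannot be bounded. Give $\{x_0,x_1,\ldots\}$ the norm generated by the formulas $x_j\to x_i$ for $i<j$, each at cost 1, and embed it in $\UU$. Then $\nm{x_i\to x_j}=\infty$ for $i<j$, as one sees from the classical valuation which makes just $x_0,\ldots,x_i$ true. So the relation
$$\nm{y\to x}\leq 1\quad\textrm{and}\quad\nm{x\to y}>n$$
has an infinite chain, and it has no cycle of length at most $n$. Thus $\bTT$ has Shelah's property $\mathrm{SOP}_n$ \cite{shelah} for every $n\geq 3$. In particular it is unstable.

\section{Powerful types}

We can now collect our results.

\begin{thm}
The theory $\bTT$ is complete and decidable, and
\begin{enumerate}
\item[(i)] $\bTT$ is small and not $\aleph_0$-categorical;
\item[(ii)] $\bTT$ does not have the strict order property;
\item[(iii)] every non-isolated type of $\bTT$ is powerful;
\item[(iv)] every countable model of $\bTT$ is either prime or universal, so that $\bTT$ has exactly two countable models up to elementary bi-embeddability.
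\end{enumerate}
\end{thm}
\begin{proof}
Completeness, decidability and smallness are theorem \ref{qe}. The type of an element of infinite cost is non-isolated by corollary \ref{realize}, so $\bTT$ is not $\aleph_0$-categorical. Part (ii) is corollary \ref{nsop}.

By theorem \ref{universal}, a model which realizes a non-isolated type contains an elementary copy of $\UU$, and hence realizes every type. This gives (iii).

For (iv), a countable model which realizes only isolated types is the prime model. Every other countable model is universal by theorem \ref{universal}. The prime model exists because $\bTT$ is small, and it is not universal because it has no element of infinite cost.
\end{proof}

\section{Counting models}

\begin{prop}
$\bTT$ has infinitely many countable models up to isomorphism.
\end{prop}
\begin{proof}
In a model $M$, call two formulas $s,s'\notin\St(M)$ \emph{disjoint} if
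$$(\St(M)+s)\cap(\St(M)+s')=\St(M).$$
The \emph{width} of $M$ is the supremum of the sizes of sets of pairwise disjoint formulas. It is an isomorphism invariant, and we will find a model of each width $k\geq 1$.

Let $C=\{c_1,\ldots,c_k\}$, and let $v_i$ be the classical valuation which makes $c_i$ false and the other variables true. The formulas which are true under every $v_i$ form a filter. Give cost 1 to its members other than $\top$, and cost $\infty$ to the formulas outside it. This is a norm on $C$. Since $\bTT$ is small, there is a countable model $M$ which is atomic over $C$.

Suppose that $s\in F(M)\setminus\St(M)$. By proposition \ref{isolated} we have $(s\to t)\in\St(M)$ for some $t\in F(C)$ which is false under some $v_i$. Then $t\to c_i$ is true under all of the valuations, so $c_i\in\St(M)+s$. Consequently, among any $k+1$ formulas outside the stalk there are two which are not disjoint.

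On the other hand, suppose that $i\neq j$ and that some $s\notin\St(M)$ lies in both $\St(M)+c_i$ and $\St(M)+c_j$. By the last paragraph, so does some $c_l$. But $c_i\to c_l$ is false under $v_l$ unless $i=l$, and likewise for $j$, a contradiction. So $c_1,\ldots,c_k$ are pairwise disjoint, and $M$ has width $k$.
\end{proof}

In $\bTT$ a single element of infinite cost forces many, but several such elements need not force one element which controls them all. To obtain an Ehrenfeucht theory by this method one would need a further connective playing the role of disjunction. Ordinary disjunction will not do, since theorem \ref{diego} fails once it is added.

\end{document}
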